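\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Strong Approximation over Function Fields via Parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 14G12, Secondary 14M10}
\keywords{strong approximation, affine varieties, $\A^1$-curve, complete intersection}

\begin{abstract}
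We give a short proof of the theorem of Chen and Zhu on strong approximation for low degree affine complete intersections over the function field of a complex curve. It rests on explicit equations for the parabolas through two points, and uses neither stable maps nor a prior weak approximation theorem for these varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Strong approximation asks for a rational point that is close to given local points at finitely many places, and integral at all other places outside a fixed finite set. Over number fields, it is known for few varieties without a large group of symmetries.

Over the function field $F$ of a complex curve, rational curves give access to such questions. A smooth projective rationally connected variety over $F$ has a rational point \cite{GHS}, and satisfies weak approximation at the places of good reduction \cite{HT}. For low degree complete intersections, the remaining places were treated through the rational simple connectedness of de Jong and Starr \cite{dJS,Hassett}. Proofs for all rationally connected varieties have recently been announced, see \cite[Section 2]{CT}.

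For integral points, Chen and Zhu \cite{CZ} proved strong approximation for low degree affine complete intersections. Boughattas \cite{Bou} extended their theorem to complements of subsets of codimension two, and Zhang \cite{Zhang} developed a related method over number fields. The proof in \cite{CZ} has two difficult ingredients. One is weak approximation, which is quoted from \cite{dJS,Hassett}. The other is a description of the space of $\A^1$-conics through two points. It is obtained by compactifying with stable log maps, comparing with the Kontsevich space, and applying theorems of Pan \cite{Pan}.

In this paper, we derive all that is needed of both ingredients from one Jacobian computation. We keep the strategy of Chen and Zhu, in the form of the following variant of \cite[Theorem 1.1]{CZ}. It requires approximation at only one place at a time.

\begin{thm}\label{thm:criterion}
Let $U$ be a smooth, geometrically integral affine variety over $F$. Suppose that:
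\begin{enumerate}
\item $U(F)$ is nonempty, and is dense in $U(F_v)$ for each place $v$.
\item There is a dense open subset $V\subset U\times U$ such that for each $(p,q)\in V(F)$, some morphism $\gamma:\A^1_F\to U$ has $\gamma(0)=p$ and $\gamma(1)=q$.
\end{enumerate}
Then $U$ satisfies strong approximation.
\end{thm}

Now let $U$ be the interior of a smooth complete intersection pair of type $(d_1,\dots,d_c;1)$ in $\PP^n_F$, see Notation \ref{not:pair}. We regard $U$ as a subvariety of the hyperplane $x_0=1$ in $\A^{n+1}$. To join $p$ and $q$, we use the \emph{parabolas}
\begin{equation}\label{equ:parabola}
\gamma(s)=(1-s)^2p+s(1-s)\,r+s^2q,\qquad r=(2,r_1,\dots,r_n).
\end{equation}

\begin{thm}\label{thm:parabolas}
Assume $\sum d_i^2\le n$. For general $(p,q)\in U\times U$, the parabolas \eqref{equ:parabola} contained in $U$ are parametrized by the complement of a hyperplane section in a smooth complete intersection $Y_{p,q}\subset\PP^n$ of positive dimension and of type
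\[
(1,1,\dots,d_1-1,d_1-1,d_1,\ \dots,\ 1,1,\dots,d_c-1,d_c-1,d_c).
\]
\end{thm}

This is the type found in \cite[Theorem 1.3]{CZ} for stable log maps. Here $Y_{p,q}$ is defined by its equations, so only smoothness has to be checked. The degrees add up to $\sum d_i^2$. Hence there are parabolas over $F$, and also over each $F_v$. From the latter we deduce:

\begin{thm}\label{thm:one-place}
Assume $\sum d_i^2\le n$. Then $U(F)$ is dense in $U(F_v)$ for every place $v$.
\end{thm}

These three statements give the main theorem.

\begin{thm}[{Chen--Zhu \cite[Theorem 1.4]{CZ}}]\label{thm:main}
Let $(X,D)$ be any smooth complete intersection pair of type $(d_1,\dots,d_c;1)$ in $\PP^n_F$ such that
\[
\sum_{i=1}^c d_i^2\le n.
\]
Then $U=X\setminus D$ satisfies strong approximation away from every nonempty finite set of places.
\end{thm}

Several ideas below come from earlier work. At infinity, the equations of $Y_{p,q}$ specialize to Starr's equations for a chain of two lines \cite[Section 4]{Pirutka}. Bonavero and H\"oring \cite{BH} also find the conics through two points by dividing by the equation of the conic. Our smoothness proof is the usual freeness argument, compare \cite[II.3]{Kollar} and \cite[Lemma 5.1]{dJS}. That a local point can be approximated once a local rational curve joins it to a global point is a principle of Roth, Starr and Hassett \cite[Section 1]{RS}, proved there by deforming comb-like curves in a model. We prove the case we need directly with power series. As in the smoothing of combs \cite[II.7]{Kollar}, the point is to have more parameters than obstructions.

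Theorems \ref{thm:criterion}, \ref{thm:parabolas} and \ref{thm:one-place} are proved in Sections \ref{sec:SA}, \ref{sec:parabolas} and \ref{sec:one-place} respectively. They are combined in Section \ref{sec:conclude}.

\subsection{Notations and standard facts}\label{ss:notations}

Let $F=\C(B)$, with $B$ a smooth connected projective curve. For a place $v\in B$, we write $F_v$ for the completion and $\fo_v$ for its valuation ring.

\begin{notation}\label{not:pair}
A \emph{smooth complete intersection pair of type $(d_1,\dots,d_c;1)$} consists of a smooth complete intersection $X\subset\PP^n_F$, cut out by forms $f=(f_1,\dots,f_c)$ of degrees $d_i\ge2$, and a smooth hyperplane section $D$. We choose coordinates with $D=X\cap\{x_0=0\}$, so the \emph{interior} is
\[
U=\{x\in\A^{n+1}: x_0=1,\ f(x)=0\}.
\]
Since $U$ and $D$ are smooth, the matrix
\[
J(x)=\big(\partial f_i/\partial x_j\big)_{1\le i\le c,\ 1\le j\le n}
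\]
has rank $c$ at every nonzero $x$ with $f(x)=0$. We assume $c\ge1$, since affine space is covered by (C) below.
\end{notation}

Besides basic algebraic geometry, we use three classical results.

\begin{enumerate}
\item[(A)] \emph{The implicit function theorem} \cite[Part II, Chapters II--III]{Serre}. Let $\Phi(u,\rho)$ be an $m$-tuple of polynomials over $F_v$ in two sets of variables. If $\Phi(0,r)=0$ and $\partial\Phi/\partial\rho$ has rank $m$ at $(0,r)$, then there is a tuple of convergent power series $\rho(u)$ with $\rho(0)=r$ and $\Phi(u,\rho(u))=0$. As a consequence, on a smooth geometrically integral variety, the $F_v$-points of a nonempty Zariski open subset are $v$-adically dense among all $F_v$-points.

\item[(B)] Let $K$ be $F$ or $F_v$. \emph{A smooth complete intersection of positive dimension in $\PP^n_K$, whose degrees add up to at most $n$, has Zariski dense $K$-points.} Indeed, it has a $K$-point by the theorems of Tsen and Lang \cite{Lang}. Over $F_v$, density follows from (A). Over $F$, the variety is Fano, hence rationally connected \cite{Campana,KMM}, and density follows from the existence of one point by a theorem of Koll\'ar, Miyaoka and Mori \cite[IV.6.10]{Kollar}.

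\item[(C)] \emph{Affine spaces over $F$ satisfy strong approximation} \cite[Theorem 6.13]{Rosen}. This is the Chinese remainder theorem on an affine curve.
\end{enumerate}

\section{Strong approximation}\label{sec:SA}

\subsection{The formulation}

Let $U$ be a closed subvariety of an affine space over $F$. Write $U(\fo_v)$ for the set of points of $U(F_v)$ with coordinates in $\fo_v$.

\begin{definition}\label{def:SA}
Let $S$ be a nonempty finite set of places. Consider families of nonempty open sets $\Omega_v\subset U(F_v)$, for $v\notin S$, with $\Omega_v=U(\fo_v)$ for almost all $v$. The variety $U$ satisfies \emph{strong approximation away from $S$} if, for each such family, some point of $U(F)$ lies in every $\Omega_v$. It satisfies \emph{strong approximation} if this is true for every $S$.
\end{definition}

The products $\prod\Omega_v$ form a basis of the adelic topology. So this is the usual condition that $U(F)$ be dense in the adelic points away from $S$.

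\subsection{Proof of Theorem \ref{thm:criterion}}\ \par\medskip

{\bf Step 1.} Fix $S$ and $(\Omega_v)$. For $p\in U(F)$, let
\[
T(p)=\{v\notin S: p\notin\Omega_v\},
\]
which is a finite set. Let $V_1\subset U$ be the image of $V$ under the first projection. It is open and dense, so it has an $F$-point by (1) and (A). Choose $p\in V_1(F)$ with $T(p)$ as small as possible. We claim that $T(p)$ is empty.

\medskip
{\bf Step 2.} Suppose $v\in T(p)$. By (A), the open set $\{q\in\Omega_v:(p,q)\in V\}$ is nonempty. By (1), it contains some $q\in U(F)$. Let $\gamma$ join $p$ to $q$ as in (2).

\medskip
{\bf Step 3.} Consider the open sets $\gamma^{-1}(\Omega_{v'})\subset F_{v'}$. They contain $0$ for $v'\notin S\cup T(p)$, and contain $1$ for $v'=v$. They contain $\fo_{v'}$ for almost all $v'$, because $\gamma$ is given by polynomials over $F$. Since $\gamma(0)\in V_1$, only finitely many points of $\A^1$ are mapped outside $V_1$. Remove them from the open set at $v$, which remains nonempty. Now (C) provides $s\in F$ such that $\gamma(s)\in V_1$ and $T(\gamma(s))\subset T(p)\setminus\{v\}$. This contradicts the choice of $p$. \qed

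\section{Parabolas through two general points}\label{sec:parabolas}

From now on, $U$ is as in Notation \ref{not:pair}, and $\sum d_i^2\le n$. Put
\[
m=\sum_{i=1}^c(2d_i-1).
\]
Since $d_i\ge2$, we have $m<\sum d_i^2\le n$.

\subsection{The equations}

For a scalar $w$, consider the plane conic
\[
C_w=\{[a:b:z]: ab=w^2z^2\}.
\]
It is smooth for $w\ne0$, and is a pair of lines meeting at $[0:0:1]$ for $w=0$. In both cases, $z=0$ cuts out the two smooth points $o=[1:0:0]$ and $o'=[0:1:0]$, and $H^0(C_w,\cO(d))$ has the basis
\begin{equation}\label{equ:basis}
a^{d-j}z^j,\quad b^{d-j}z^j\quad(0\le j<d),\qquad z^d.
\end{equation}

Let $p,q\in U$ and $r=(r_0,\dots,r_n)$. Set $w=r_0/2$ and
\[
\phi=ap+bq+zr.
\]
We express $f_i(\phi)|_{C_w}$ in the basis \eqref{equ:basis} by repeatedly replacing $ab$ with $w^2z^2$. In $f_i(\phi)$, the coefficient of a monomial of degree $j$ in $z$ is a form of degree $j$ in $r$, and each replacement preserves this property. The coefficients of $a^{d_i}$ and $b^{d_i}$ are $f_i(p)=0$ and $f_i(q)=0$. The other $2d_i-1$ coefficients are forms in $r$ of degrees
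\[
1,1,\dots,d_i-1,d_i-1,d_i.
\]
Let $G_{p,q}(r)$ be the $m$-tuple of these forms for all $i$, and define
\[
Y_{p,q}=\{G_{p,q}=0\}\subset\PP^n.
\]
Thus $G_{p,q}(r)=0$ if and only if $f(\phi)$ vanishes on $C_w$.

\subsection{Smoothness}

\begin{proposition}\label{prop:rank}
There is a dense open subset $V\subset U\times U$, defined over $F$, such that for every geometric point $(p,q)$ of $V$, the matrix
\[
\partial G_{p,q}/\partial(r_1,\dots,r_n)
\]
has rank $m$ at every point of $Y_{p,q}$.
\end{proposition}

\begin{proof}
The triples $(p,q,[r])$ where $G_{p,q}(r)=0$ and the rank is less than $m$ form a closed subset of $U\times U\times\PP^n$, defined over $F$. Let $V$ be the complement of its image in $U\times U$. It is open, and to see that it is nonempty we may work over $\overline F$. After scaling $r$, we need only consider $w=0$ and $w=1$.

For these two values, let $Z_w$ be the scheme of triples $(p,q,r)$ with $r_0=2w$ and $G_{p,q}(r)=0$. A general pair $(p,q)$ has the following properties:
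\begin{enumerate}
\item[(i)] $p\neq q$, and the line through $p$ and $q$ does not lie in $X$.
\item[(ii)] At each point of $Z_0$ or $Z_1$ above $(p,q)$, the Zariski tangent space surjects onto $T_pU\oplus T_qU$.
\end{enumerate}
Here (i) holds because $X$ is not linear. For (ii), partition $Z_w$ into finitely many smooth locally closed subvarieties, and apply generic smoothness to each. Fix such a pair and a point $(p,q,r)\in Z_w$ with $r\ne0$. Write $C=C_w$.

The vectors $p,q,r$ are linearly independent. Otherwise $r=\alpha p+\beta q$, and $\phi$ is the projection of the plane from $[-\alpha:-\beta:1]$ onto the line through $p$ and $q$. As $r\neq0$, the center is not a singular point of $C$. So $C$ dominates that line, contrary to (i).

Thus $\phi$ is nowhere zero on $C$, and we have an exact sequence of vector bundles
\begin{equation}\label{equ:E}
0\to E\to\cO_C(1)^{\oplus n}\xrightarrow{\ J(\phi)\ }\bigoplus_i\cO_C(d_i)\to0 .
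\end{equation}
The fibers of $E$ at $o$ and $o'$ are $T_pU$ and $T_qU$. A tangent vector $(\dot p,\dot q,\dot r)$ to $Z_w$ has $\dot p_0=\dot q_0=\dot r_0=0$, and gives the section $a\dot p+b\dot q+z\dot r$ of $E$. So by (ii), the evaluation map
\begin{equation}\label{equ:ev}
H^0(C,E)\to E|_o\oplus E|_{o'}
\end{equation}
is surjective. Each component of $C$ contains $o$ or $o'$, hence the cokernel of $H^0(E)\otimes\cO_C\to E$ has finite support. Since $H^1(\cO_C)=0$, this implies $H^1(E)=0$. The surjectivity of \eqref{equ:ev} then gives $H^1(E(-o-o'))=0$. By \eqref{equ:E}, the map
\[
H^0\big(\cO_C(1)(-o-o')\big)^{\oplus n}\to\bigoplus_iH^0\big(\cO_C(d_i)(-o-o')\big),\qquad z\dot r\mapsto J(\phi)\,z\dot r,
\]
is surjective. The monomials in \eqref{equ:basis} that are divisible by $z$ give bases of both sides. In these bases, the matrix of the map is $\partial G_{p,q}/\partial(r_1,\dots,r_n)$. Therefore $(p,q)\in V$.
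\end{proof}

\subsection{Proof of Theorem \ref{thm:parabolas}}

Let $(p,q)\in V$. By Proposition \ref{prop:rank}, $Y_{p,q}$ is a smooth complete intersection of the stated type and of dimension $n-m>0$, transverse to the hyperplane $r_0=0$. Off this hyperplane we normalize $r_0=2$, so that $w=1$. The parametrization $(a,b,z)=((1-s)^2,s^2,s(1-s))$ of $C_1$ turns $\phi$ into the parabola \eqref{equ:parabola}, whose zeroth coordinate is $1$. Hence $G_{p,q}(r)=0$ exactly when this parabola lies in $U$. \qed

\begin{corollary}\label{cor:parabola}
Let $K$ be $F$ or $F_v$, and let $(p,q)\in V(K)$. Then there is $r\in K^{n+1}$ with $r_0=2$ and $G_{p,q}(r)=0$. In other words, $p$ and $q$ are joined by a parabola in $U$ defined over $K$.
\end{corollary}

\begin{proof}
The degrees of $Y_{p,q}$ add up to $\sum d_i^2\le n$, so (B) applies.
\end{proof}

\section{Approximation at one place}\label{sec:one-place}

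Fix a place $v$. Write $K=F_v=\C((t))$ and $\fo=\C[[t]]$. By (B) applied to $X$, there is a point $p\in U(F)$ in the first projection of $V$. By (A), the points $q\in U(K)$ with $(p,q)\in V$ are dense in $U(K)$. To prove Theorem \ref{thm:one-place}, it is therefore enough to approximate such a point $q$.

We work on the cone $f=0$ in $\A^{n+1}$. There a parabola from $p$ to $q$ takes the form $p+\mu r+\mu^2q$, and this vector is nearly proportional to $q$ when $\mu$ has a pole of high order. We will find such a $\mu$ for which the vector can be made $F$-rational by a correction much smaller than $\mu^2$.

\subsection{A deformation result}

\begin{proposition}\label{prop:deform}
There is an $(n+1)$-tuple $\rho(u)$ of convergent power series over $K$ in $u=(u_0,\dots,u_n)$ such that, identically in $u$ and $\mu$,
\begin{equation}\label{equ:invariance}
f\big(p+u+\mu\rho(u)+\mu^2q\big)=f(p+u).
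\end{equation}
\end{proposition}

\begin{proof}
Take $r$ as in Corollary \ref{cor:parabola}, and let $\rho=(2,\rho_1,\dots,\rho_n)$ be variable. In $f_i(p+u+\mu\rho+\mu^2q)$, the coefficient of $\mu^0$ is $f_i(p+u)$, and that of $\mu^{2d_i}$ is $f_i(q)=0$. Let $\Phi(u,\rho)$ be the $m$-tuple of all the other coefficients. The parametrization $(a,b,z)=(1,\mu^2,\mu)$ of $C_1$ sends the basis \eqref{equ:basis} to the monomials $1,\mu,\dots,\mu^{2d}$. Hence $\Phi(0,\rho)=G_{p,q}(\rho)$, up to ordering. By Proposition \ref{prop:rank}, we may apply (A) at $(0,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one-place}}\ \par\medskip

{\bf Step 1.} We fix a space of obstructions. Since $\rho$ converges, there is an integer $N\ge0$ such that
\[
t^N\rho(t^Nu),\qquad t^Nf(p+u),\qquad t^Np
\]
all have coefficients in $\fo$. For an effective divisor $H$ on $B$ supported away from $v$, let $L\subset F$ be the space of functions whose poles outside $v$ are bounded by $H$. Take $H$ so large that $L$ contains the coordinates of $p$ and the coefficients of $f$, and
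\[
K/(L+t^N\fo)=H^1\big(B,\cO_B(H-Nv)\big)=0 .
\]
Then there is a $\C$-linear map $\pi:K\to t^N\fo$ with $g-\pi(g)\in L$ for all $g\in K$. With $d=\max d_i$, set
\[
W=H^0\big(B,\cO_B((d+1)H+Nv)\big)^{\oplus c}\subset F^c,\qquad k=\dim_\C W+1 .
\]
These data stay fixed for the rest of the proof.

\medskip
{\bf Step 2.} We construct a formal family of global vectors. Let $M>k+N$ be an integer, let $\eps=(\eps_1,\dots,\eps_k)$ be variables, and put
\[
\lambda=\lambda(\eps)=\sum_{j=1}^k\eps_j\,t^{-M-j}.
\]
We work in $K[[\eps]]$, and \emph{coefficients} now means coefficients of monomials in $\eps$. Let $\pi$ act on each coefficient and each coordinate. Since $\lambda\in(\eps)$, the map
\[
y\mapsto-\pi\big(\lambda\rho(y)+\lambda^2q\big)
\]
is a contraction of $(\eps)K[[\eps]]^{n+1}$ for the $(\eps)$-adic metric. Let $y$ be its fixed point, and define
\[
x=p+y+\lambda\rho(y)+\lambda^2q=p+(1-\pi)\big(\lambda\rho(y)+\lambda^2q\big).
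\]
The coefficients of $y$ lie in $t^N\fo^{n+1}$, so those of $\rho(y)$ lie in $t^{-N}\fo^{n+1}$. The first expression for $x$ therefore gives, coefficient by coefficient,
\begin{equation}\label{equ:congruence}
x\equiv\lambda^2q\pmod{t^{-M-k-N}\fo^{n+1}}.
\end{equation}
The second expression shows that the coefficients of $x$ lie in $L^{n+1}$. Their poles at $v$ are bounded by \eqref{equ:congruence}. So they span a finite-dimensional complex vector space $A\subset F^{n+1}$, and $x\in A\otimes_\C\C[[\eps]]$.

\medskip
{\bf Step 3.} We count the conditions for $x$ to lie on the cone. Substituting $u=y$ and $\mu=\lambda$ in \eqref{equ:invariance} gives
\[
f(x)=f(p+y).
\]
The coefficients of the left side lie in $F^c$, with poles outside $v$ bounded by $(d+1)H$. The coefficients of the right side have poles of order at most $N$ at $v$. Hence, however large $M$ is,
\[
f(x)\in W\otimes_\C\C[[\eps]].
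\]
In a basis of $W$, the coordinates of $f(x)$ are $k-1$ elements of $\C[[\eps]]$. They vanish at $\eps=0$, because $f(p)=0$. Since $\C[[\eps]]$ has dimension $k$, Krull's height theorem shows that they lie in a nonmaximal prime ideal $\mathfrak p$. Choose $j$ with $\eps_j\notin\mathfrak p$.

\medskip
{\bf Step 4.} We specialize. Consider the following conditions on $(\xi,e)\in A\times\C^k$:
\begin{equation}\label{equ:system}
f(\xi)=0,\qquad \xi\equiv\lambda(e)^2q\pmod{t^{-M-k-N}\fo^{n+1}}.
\end{equation}
They form a system of polynomial equations over $\C$ in finitely many unknowns. By Steps 2 and 3, $(x,\eps)$ is a solution with values in the domain $\C[[\eps]]/\mathfrak p$, in which $\eps_j\ne0$. Thus no power of the coordinate $e_j$ lies in the ideal of the system. By the Nullstellensatz, \eqref{equ:system} has a complex solution $(\xi,e)$ with $e_j\ne0$.

For this solution $\xi\in F^{n+1}$, and $\lambda(e)\in K$ has a pole of order greater than $M$. Dividing the congruence by $\lambda(e)^2$, we obtain
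\[
\lambda(e)^{-2}\xi\equiv q\pmod{t^{M-k-N}\fo^{n+1}}.
\]
As $q_0=1$ and $M>k+N$, we have $\xi_0\ne0$, so $\xi/\xi_0\in U(F)$. Since $k$ and $N$ do not depend on $M$, these points converge to $q$ as $M\to\infty$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:conclude}

The variety $X$ is a smooth complete intersection of positive dimension. So $U$ is smooth, geometrically integral and affine, and $U(F)\ne\emptyset$ by (B). Condition (1) of Theorem \ref{thm:criterion} then holds by Theorem \ref{thm:one-place}. Condition (2) is Corollary \ref{cor:parabola} with $K=F$. Hence $U$ satisfies strong approximation. \qed

\end{document}
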